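\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\into}{\hookrightarrow}

\title{Positive curvature and the dimension of fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Amann and Kennard states that, for three classes of total spaces
related to positive curvature, the base of a non-trivial fibration has larger
dimension than the fiber. We give a short proof, which needs no theory of
rationally elliptic spaces, no Steenrod operations and no classification of
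symmetric spaces. It also covers a family of quadrics missed by the original
argument.
\end{abstract}

\maketitle

\section*{Introduction}

Most examples of positively curved manifolds are constructed by means of
Riemannian submersions. Petersen and Wilhelm conjectured that a non-trivial
Riemannian submersion from a closed manifold of positive sectional curvature
has fibers of smaller dimension than its base. Amann--Kennard \cite{AK} and
Gonz\'alez-\'Alvaro--Radeschi \cite{GR} showed that, on all the examples known
at the time, topology alone forces this inequality. This is special to those
examples: following the construction of a positively curved metric on
$\s^2\times\s^2$ by Brendle--Hung \cite{BH}, counterexamples to the conjecture
were announced in \cite{CGS} and \cite{LP}.

The purpose of this article is to give a simple proof of the main theorem of
Amann and Kennard, \cite[Theorem A]{AK}. A fibration is called
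\emph{non-trivial} if neither fiber nor base is a point, and the
\emph{symmetry rank} is the largest dimension of a torus of isometries.

\begin{main}[Amann--Kennard]\label{thmA}
Let $F$, $M^n$ and $B$ be closed simply-connected manifolds forming a
non-trivial fibration $F\into M\to B$. Then $\dim B>\dim F$ in each of the
following cases.
\begin{enumerate}
\item The algebra $H^*(M;\Q)$ is generated by one element.
\item $M$ has the rational cohomology algebra of one of the flag manifolds
$W^6$, $W^{12}$, $W^{24}$ or of the Eschenburg space
$\mathbf{SU}(3)/\!/T^2$.
\item $M$ has the rational cohomology algebra of a compact hermitian symmetric
space and carries a positively curved metric of symmetry rank greater than
$2\log_2 n$.
\end{enumerate}
\end{main}

Cases (1) and (2) contain the ``known even-dimensional examples'' of positive
curvature as they are listed in \cite{AK}. (This list does not, of course,
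extend to $\s^2\times\s^2$.) In Case (3) the original statement asks for
symmetry rank at least $2\log_2n+6$.

The proof in \cite{AK} uses a theorem of Halperin to see that $F$ and $B$ are
rationally elliptic, and then analyzes their possible minimal models. We
replace this by one observation: if $\chi(M)\neq0$, the top class of $B$ pulls
back to a non-zero class of square zero. So it suffices to see that $M$ has no
such class up to its middle degree. Odd-dimensional rational spheres are
handled by a Gysin sequence.

For Case (3), the proof in \cite{AK} relies on Kennard's theorem on
four-periodicity in low degrees \cite{Ken2}, which is based on Steenrod
operations \cite{Ken1} and the Griesmer bound, and on the classification of
hermitian symmetric spaces. This leaves the complex quadrics, and some of
their rational types do fiber with $\dim B=\dim F$ (see Remark
\ref{quadric}). We reduce Case (3) to Case (1) instead.

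\begin{main}\label{thmB}
Let $M^n$ be a closed simply-connected positively curved manifold of even
dimension and of symmetry rank greater than $2\log_2n$. Suppose that
$H^\odd(M;\Q)=0$ and that $u^{n/2}\neq0$ for some $u\in H^2(M;\Q)$. Then $u$
generates the algebra $H^*(M;\Q)$.
\end{main}

The statement of Theorem \ref{thmB} is not new. It follows from a much deeper
theorem of Kennard--Wiemeler--Wilking on $T^7$-actions
\cite[Corollary D]{KWW}, which Nienhaus \cite{Nie} extended to $T^6$-actions.
That route passes through four-periodicity, a splitting theorem for torus
representations, an analysis of torus actions on four-periodic manifolds and a
recognition theorem. We use none of these results. They are replaced by two
short lemmas on involutions, Lemmas \ref{average} and \ref{choice}, and a
count of fixed points. Curvature enters only through Wilking's connectedness
lemma.

Descending along fixed-point sets of involutions to a transverse intersection
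is a strategy of Wilking \cite{Wil} and Kennard \cite{Ken1,Ken2}, and passing
from a periodicity class to one of its factors is taken from \cite{Ken1}. The
new point is to keep the connectivity of the descent larger than the period,
so that the periodicity class is a power of $u$. The final count follows the
pattern of Goertsches--Wiemeler \cite{GW} and of \cite{KWW}.

\medskip

\textbf{Throughout, cohomology has rational coefficients, and manifolds are
closed and connected.}

\medskip

\noindent\textbf{Structure of the article.} Section \ref{prelim} states the
standard results that we use. Theorem \ref{thmB} is proved in Section
\ref{secB} and Theorem \ref{thmA} in Section \ref{secA}. The proof of Cases
(1) and (2) does not depend on Section \ref{secB}.

\section{Preliminaries}\label{prelim}

We begin with the transfer of a fibration (see \cite{BG}).

\begin{theo}[Becker--Gottlieb]\label{transfer}
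Let $p\colon M\to B$ be a fibration whose base and whose fiber $F$ are
connected finite complexes up to homotopy. There is a linear map
$\tau\colon H^*(M)\to H^*(B)$ with $\tau\circ p^*=\chi(F)\cdot\mathrm{id}$.
\end{theo}

For an oriented smooth bundle this is immediate: $\tau$ multiplies by the
Euler class of the vertical tangent bundle and integrates over the fiber.

Recall that an inclusion $P\into Q$ is \emph{$h$-connected} if $\pi_i(Q,P)=0$
for $i\leq h$. In this case $H^i(Q)\to H^i(P)$ is bijective for $i<h$ and
injective for $i=h$. The following is \cite[Theorem 2.1 and Lemma 2.2]{Wil}.
Its last part is a direct consequence of Poincar\'e duality.

\begin{theo}[Wilking]\label{wilking}
Let $N_1$, $N_2$ be totally geodesic submanifolds of codimensions $k_1$, $k_2$
in a positively curved manifold $X^m$.
\begin{enumerate}
\item The inclusion $N_1\into X$ is $(m-2k_1+1)$-connected.
\item If $k_1\leq k_2$ and $k_1+k_2\leq m$, then $N_1\cap N_2\into N_2$ is
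$(m-k_1-k_2)$-connected.
\item Let $P^f\into Q^{f+a}$, $f>0$, be any $f$-connected inclusion of
orientable manifolds. There is a class $e$ spanning $H^a(Q)$ such that
multiplication by $e$ is injective on $H^i(Q)$ for $0<i\leq f$.
\end{enumerate}
\end{theo}

Now let a non-trivial torus $T$ act smoothly, not necessarily effectively, on
an orientable manifold $X$. The components of $X^T$ are orientable and of even
codimension, and $\chi(X^T)=\chi(X)$. We need two facts from equivariant
cohomology (see \cite[Section 3.1]{AP} and \cite[Lemma 2.3]{CS}).

\begin{theo}[Borel; Chang--Skjelbred]\label{equivariant}
\leavevmode
\begin{enumerate}
\item The restriction $H^*_T(X)\to H^*_T(X^T)$ becomes an isomorphism after
tensoring with the field of fractions $\mathbb{K}$ of $H^*(BT)$.
\item Let $X_1$ be the union of the sets $X^S$, where $S\subseteq T$ is a
subtorus of codimension one. If $H^\odd(X)=0$, then $H^*_T(X)$ and
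$H^*_T(X_1)$ have the same image in $H^*_T(X^T)$.
\end{enumerate}
\end{theo}

We use (2) only in degree zero, where it says that $X^T$ is contained in a
single component of $X_1$.

Given a class $u\in H^2(X)$, let us call $X$ \emph{projective} if $\dim X$ is
even and $1,u,\dots,u^{(\dim X)/2}$ is a basis of $H^*(X)$. In this case
$\chi(X)=1+\frac12\dim X$. Submanifolds are always equipped with the
restriction of $u$. The next lemma is classical (cf.~\cite[Chapter
VII]{Bre}), and we include its proof.

\begin{lemma}\label{projective}
If $X$ is projective, so is every component of $X^T$. Moreover, any two points
of $X^T$ lie in a common component of $X^S$ for some subtorus $S$ of
codimension one.
\end{lemma}

\begin{proof}
As $H^\odd(X)=0$, the class $u$ lifts to $\tilde u\in H^2_T(X)$. By the
Leray--Hirsch theorem, $\tilde u$ generates the $H^*(BT)$-algebra $H^*_T(X)$.
By Theorem \ref{equivariant}(1), its restriction generates the
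$\mathbb{K}$-algebra $H^*(X^T)\otimes\mathbb{K}$. On the component of a fixed
point $y$ this restriction has the form $u+\mu(y)$ with $\mu(y)\in H^2(BT)$.
Thus $u$ generates the cohomology of each component, which, being orientable,
is projective. Also, $\mu$ takes distinct values on distinct components, since
some polynomial in $\tilde u$ restricts to $1$ on one and to $0$ on the other.

Given $y,z\in X^T$, the class $\mu(y)-\mu(z)$ is a rational multiple of a
character of $T$, so it vanishes on a subtorus $S$ of codimension one. By the
first paragraph, applied to $S$, the points $y$ and $z$ lie in the same
component of $X^S$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

In the next two lemmas, $G\cong\Z_2^s$ is a group of isometries of a
positively curved manifold $M^n$ which fixes a point $x$. It acts faithfully
on $T_xM$. For a subgroup $K\subseteq G$, let $M_K$ be the component of $M^K$
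through $x$. It is totally geodesic, and we set $f_K=\dim M_K$. For a
character $\lambda\colon K\to\{\pm1\}$, let $m_\lambda$ be its multiplicity in
$T_xM$. We call $\lambda$ a \emph{weight} of $K$ if $\lambda\neq1$ and
$m_\lambda>0$.

The first lemma extends the connectedness lemma from one involution to a group
of involutions. Its proof is a variant of the averaging argument behind
Plotkin's bound in coding theory.

\begin{lemma}\label{average}
If all weights of $K$ have multiplicity at most $b$, where $0\leq b<f_K$, then
$M_K\into M$ is $(f_K-b+1)$-connected.
\end{lemma}

\begin{proof}
Let $L$ be a proper subgroup of $K$, and choose a character $\lambda\neq1$ of
$K$ which is trivial on $L$. On the coset $\{\lambda=-1\}$, every character
other than $1$ and $\lambda$ has average zero. The average trace of the
elements of this coset on $T_xM_L$ is therefore $f_K-m_\lambda$. So some
$g\in K\setminus L$ has trace at least $f_K-b$. This trace equals
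$\dim M_L-2k$, where $k$ is the codimension of $M_{\langle L,g\rangle}$ in
$M_L$. By Theorem \ref{wilking}(1), the inclusion
$M_{\langle L,g\rangle}\into M_L$ is $(f_K-b+1)$-connected. Start with
$L=\{1\}$ and repeat until $K$ is reached.
\end{proof}

The second lemma selects the subgroup to which this will be applied.

\begin{lemma}\label{choice}
Suppose that $f_G\geq2$ and $|G|>n^2/4$. Then some subgroup $K\subseteq G$ has
distinct weights $\alpha$, $\beta$ such that $\alpha\beta$ is not a weight and
\[
m_\alpha\leq m_\lambda<f_K-m_\alpha\qquad\text{for all weights $\lambda$ of $K$.}
\]
\end{lemma}

\begin{proof}
Call a pair $(K,a)$ of a subgroup and a positive integer \emph{admissible} if
all weights of $K$ have multiplicity at least $a$. Choose an admissible pair
maximizing
\[
\Phi(K,a)=|K|\cdot a\cdot(f_K-a),
\]
with $|K|$ as small as possible, and write $f=f_K$. Since
$\Phi(G,1)>n^2/4\geq a(n-a)$, the group $K$ is not trivial, so it has a
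weight.

If $\lambda$ is a weight of $K$, then $f_{\ker\lambda}=f+m_\lambda$, and the
non-trivial characters of $\ker\lambda$ have the multiplicities
$m_\nu+m_{\nu\lambda}$ with $\nu\notin\{1,\lambda\}$. We compare $(K,a)$ with
three other pairs.
\begin{itemize}
\item For every weight $\lambda$, the pair $(\ker\lambda,a)$ is admissible.
Hence $f+m_\lambda-a<2(f-a)$, that is, $m_\lambda<f-a$.
\item If no weight had multiplicity $a$, then $(K,a+1)$ would be admissible,
and $a+1<f-a$ by the first item. This is impossible, as
$\Phi(K,a+1)-\Phi(K,a)=|K|(f-2a-1)$. So $m_\alpha=a$ for some weight $\alpha$.
\item We have $\Phi(\ker\alpha,2a)=\Phi(K,a)$, so $(\ker\alpha,2a)$ is not
admissible. Thus $0<m_\nu+m_{\nu\alpha}<2a$ for some $\nu\notin\{1,\alpha\}$.
Exactly one of $\nu$ and $\nu\alpha$ is then a weight, and we call it
$\beta$.\qedhere
\end{itemize}
\end{proof}

From now on let $M$ and $u$ be as in Theorem \ref{thmB}, and let $T$ be a
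torus of isometries of dimension $r>2\log_2n$.

\begin{prop}\label{local}
If $S\subseteq T$ is a subtorus of codimension at most two, then every
component $N$ of $M^S$ is projective.
\end{prop}

\begin{proof}
We may assume that $\dim N\geq2$. Pick $x\in N$ and let
$G=\{g\in S\mid g^2=1\}$. Then $f_G\geq2$ and $|G|\geq2^{r-2}>n^2/4$. Take
$K$, $\alpha$, $\beta$ from Lemma \ref{choice}, and set
\[
P=M_K,\qquad Q=M_{\ker\alpha},\qquad f=f_K,\qquad a=m_\alpha .
\]
The non-trivial irreducible real representations of $S$ are planes, on which
the elements of $K$ act by $\pm1$. Hence $a$ and $f$ are even.

Since $\alpha\beta$ is not a weight, $M_{\ker\alpha\cap\ker\beta}$ has
dimension $f+a+m_\beta$. It contains $M_{\ker\beta}$ with codimension $a$ and
$Q$ with codimension $m_\beta\geq a$. By Theorem \ref{wilking}(2), the
inclusion $M_{\ker\beta}\cap Q\into Q$ is $f$-connected. In particular, this
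intersection is connected. It contains $P$ and is fixed by $K$, so it equals
$P$.

By Lemma \ref{average} with $b=f-a-1$, the inclusion $P\into M$ is
$(a+2)$-connected. Thus $P$ and $Q$ are simply connected, and $u^{a/2}$ is
non-zero on $P$, hence on $Q$. It is therefore a non-zero multiple of the
class $e$ from Theorem \ref{wilking}(3). Consequently, multiplication by $u$
is injective on $H^i(Q)$ for $0\leq i\leq f$. As $P\into Q$ is $f$-connected,
it is also injective on $H^i(P)$ for $0\leq i\leq f-2$. Since
$H^f(P)\cong\Q$ and $H^{f-1}(P)=0$ by Poincar\'e duality, $P$ is projective.
Finally, $P$ is $S$-invariant and $N$ is a component of $P^S$, so Lemma
\ref{projective} applies.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{thmB}}]
For $y,z\in M^T$, write $y\sim z$ if they lie in a common component of $M^S$
for some subtorus $S$ of codimension one. This relation is transitive. Indeed,
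suppose that $x\sim y$ and $y\sim z$ by means of $S$ and $S'$. Then all three
points lie in one fixed-point component of the identity component of
$S\cap S'$. This is a projective $T$-manifold by Proposition \ref{local}, so
$x\sim z$ by Lemma \ref{projective}.

As $S$ ranges over the subtori of codimension one, only finitely many
submanifolds occur as components of $M^S$, and two distinct ones can meet only
in $M^T$. By Theorem \ref{equivariant}(2), any two fixed points are joined by
a chain of them. Hence $y\sim z$ for all $y,z\in M^T$.

Since $\chi(M)>0$, we may pick $x\in M^T$. Let $N_0$ be the component of $M^T$
through $x$. Write $T_xM=T_xN_0\oplus V_1\oplus\dots\oplus V_l$ by grouping
the non-trivial irreducible summands according to the identity components
$S_1,\dots,S_l$ of their kernels. The component $N_i$ of $M^{S_i}$ through $x$
has tangent space $T_xN_0\oplus V_i$. For every other subtorus of codimension
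one, the component through $x$ is $N_0$. By the previous paragraph,
$M^T\subseteq N_0\cup\dots\cup N_l$. All the $N_i$ and all components of $M^T$
are projective by Proposition \ref{local}. In particular, they have positive
Euler characteristic, and we obtain
\begin{align*}
\dim H^*(M)=\chi(M^T)&\leq\chi(N_0)+\sum_{i=1}^l\big(\chi(N_i)-\chi(N_0)\big)\\
&=1+\tfrac12\dim N_0+\sum_{i=1}^l\tfrac12\dim V_i=1+\tfrac n2 .
\end{align*}
Thus the non-zero classes $1,u,\dots,u^{n/2}$ span $H^*(M)$.
\end{proof}

\section{On fibrations and the proof of Theorem \ref{thmA}}\label{secA}

Let $F\into M^n\xrightarrow{p}B$ be a non-trivial fibration of
simply-connected manifolds. The Leray--Serre spectral sequence gives
$n=\dim B+\dim F$ and $\chi(M)=\chi(B)\chi(F)$.

\begin{lemma}\label{even}
Suppose that $\chi(M)\neq0$ and that every non-zero class in $H^j(M)$ with
$0<j\leq n/2$ has non-zero square. Then $\dim B>\dim F$.
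\end{lemma}

\begin{proof}
As $\chi(F)\neq0$, the map $p^*$ is injective by Theorem \ref{transfer}. The
top class of $B$ thus pulls back to a non-zero class of degree $\dim B$ whose
square is zero. Hence $\dim B>n/2$.
\end{proof}

The next lemma is a rational version of a classical result on fiberings of
spheres (see Browder \cite{Bro}). Its first step is due to Spanier--Whitehead
\cite{SW}.

\begin{lemma}\label{oddsphere}
If $M$ is a rational sphere of odd dimension, then $\dim B>\dim F$.
\end{lemma}

\begin{proof}
Rationalize the fibration. Since $M_\Q=K(\Q,n)$ and $H^n(F)=0$, the map
$F_\Q\to M_\Q$ is null-homotopic. Its homotopy fiber $\Omega B_\Q$ is
therefore equivalent to $F_\Q\times\Omega M_\Q$. So $F_\Q$ is a retract of a
loop space, hence an H-space. By Hopf's theorem, $H^*(F)$ is an exterior
algebra $\Lambda(x_1,\dots,x_l)$ on generators of odd degrees $d_i$, with
$l\geq1$, and it is its own minimal model.

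Let $A_0$ be a model of $B$. The model of the fibration (see \cite[Section
15(a)]{FHT}) is then a tower of cochain algebras
$A_i=A_{i-1}\otimes\Lambda(x_i)$ with $\mathrm{d}x_i\in A_{i-1}$ and
$H^*(A_l)\cong H^*(M)$. Each step has a Gysin sequence
\[
H^j(A_i)\longrightarrow H^{j-d_i}(A_{i-1})
\xrightarrow{\ [\mathrm{d}x_i]\ }H^{j+1}(A_{i-1})\longrightarrow H^{j+1}(A_i).
\]
It shows that every $H^*(A_i)$ is finite-dimensional and that $\chi(A_i)=0$
for $i\geq1$. Taking $i=l$ and $j>0$ even, we see that multiplication by
$[\mathrm{d}x_l]$ is an injective endomorphism of $H^\odd(A_{l-1})$. It is
also nilpotent. Thus $H^\odd(A_{l-1})=0$ and $\chi(A_{l-1})>0$, which forces
$l=1$. Now $d_1=\dim F$, and for $j=d_1$ the sequence embeds $H^0(B)$ into
$H^{\dim F+1}(B)$.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{thmA}}]
\textbf{Case 1.} If the generator has odd degree, Lemma \ref{oddsphere}
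applies. Otherwise $H^*(M)=\Q[v]/(v^{k+1})$ with $k\deg v=n$, and Lemma
\ref{even} applies.

\textbf{Case 2.} These spaces have Poincar\'e polynomial
$1+2t^d+2t^{2d}+t^{3d}$ with $d\in\{2,4,8\}$. For a suitable basis $v,w$ of
$H^d$, the only quadratic relation, up to scaling, is $v^2+vw+w^2=0$ for the
flag manifolds (see \cite{Bor}, \cite{MW}) and $v^2+vw-w^2=0$ for the
Eschenburg space (see \cite{Esc}). The discriminants are $-3$ and $5$, so
neither form is a multiple of a square. Hence no non-zero class of degree $d$
has square zero. There are no other classes of positive degree at most
$n/2=3d/2$, and $\chi(M)=6$, so Lemma \ref{even} applies.

\textbf{Case 3.} As $b_1(M)=0$, the hermitian symmetric space is of compact
type. Its odd Betti numbers vanish, since it is a quotient of compact Lie
groups of equal rank. It is a projective variety, so it has a rational class
of degree two with non-zero top power. By Theorem \ref{thmB} we are in Case 1.
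\end{proof}

\begin{rem}\label{quadric}
In Case 3 it is not enough to reduce to projective spaces and quadrics. Let
$k$ be odd. By Bott periodicity there is a complex vector bundle of rank $k+1$
over $\s^{2k}$ with $c_k\neq0$. Its projectivization is a bundle
$\CP^k\into X\to\s^{2k}$ whose fiber and base have equal dimension. For a
suitable generator $w$ of $H^{2k}(\s^{2k})$ and $z=2w-u^k$, we have
\[
H^*(X)=\Q[u,w]/(w^2,\,u^{k+1}-2uw)=\Q[u,z]/(uz,\,z^2+u^{2k}).
\]
This is the cohomology algebra of the quadric
$\mathbf{SO}(2k+2)/(\mathbf{SO}(2k)\times\mathbf{SO}(2))$. Being a complete
intersection, it determines the rational homotopy type. (For $k=3$ the quadric
itself is the twistor space of $\s^6$.) The last step in the proof of Theorem
4.17 in the arXiv version of \cite{AK} overlooks these fibrations. The
statement is not affected, since by Theorem \ref{thmB} such an $X$ carries no
positively curved metric of the required symmetry rank.
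\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in
transformation groups}, Cambridge University Press, 1993.

\bibitem{AK} M.~Amann and L.~Kennard, \emph{Positive curvature and rational
ellipticity}, Algebr. Geom. Topol. \textbf{15} (2015), 2269--2301. Our
references are to arXiv:1403.1440, March 2014.

\bibitem{BG} J.~C.~Becker and D.~H.~Gottlieb, \emph{Transfer maps for
fibrations and duality}, Compositio Math. \textbf{33} (1976), 107--133.

\bibitem{Bor} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of
Math. \textbf{57} (1953), 115--207.

\bibitem{Bre} G.~E.~Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{BH} S.~Brendle and P.~K.~Hung, \emph{A metric on $S^2\times S^2$ with
positive sectional curvature}, arXiv:2608.19068.

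\bibitem{Bro} W.~Browder, \emph{Fiberings of spheres and H-spaces which are
rational homology spheres}, Bull. Amer. Math. Soc. \textbf{68} (1962),
202--203.

\bibitem{CGS} L.~F.~Cavenaghi, B.~Georgiev and L.~D.~Speran\c{c}a,
\emph{Positively curved submersion metrics on $S^2\times S^2$ through Cheeger
deformations}, arXiv:2612.00352.

\bibitem{CS} T.~Chang and T.~Skjelbred, \emph{The topological Schur lemma and
related results}, Ann. of Math. \textbf{100} (1974), 307--321.

\bibitem{Esc} J.-H.~Eschenburg, \emph{Freie isometrische Aktionen auf
kompakten Lie-Gruppen mit positiv gekr\"ummten Orbitr\"aumen}, Schriftenreihe
Math. Inst. Univ. M\"unster (2) \textbf{32}, 1984.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational
homotopy theory}, Springer, 2001.

\bibitem{GW} O.~Goertsches and M.~Wiemeler, \emph{Positively curved
GKM-manifolds}, Int. Math. Res. Not. (2015); arXiv:1402.2397.

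\bibitem{GR} D.~Gonz\'alez-\'Alvaro and M.~Radeschi, \emph{A note on the
Petersen--Wilhelm conjecture}, Proc. Amer. Math. Soc. \textbf{146} (2018),
4447--4458.

\bibitem{Ken1} L.~Kennard, \emph{On the Hopf conjecture with symmetry}, Geom.
Topol. \textbf{17} (2013), 563--593.

\bibitem{Ken2} L.~Kennard, \emph{Positively curved metrics on symmetric spaces
with large symmetry rank}, arXiv:1209.4627.

\bibitem{KWW} L.~Kennard, M.~Wiemeler and B.~Wilking, \emph{Splitting of torus
representations and applications in the Grove symmetry program},
arXiv:2106.14723.

\bibitem{LP} X.~Li and P.~Petersen, \emph{Positive sectional curvature on
$S^2\times S^2$ with a prescribed submersion}, arXiv:2612.08424.

\bibitem{MW} A.-L.~Mare and M.~Willems, \emph{Topology of the octonionic flag
manifold}, M\"unster J. Math. \textbf{6} (2013), 483--523.

\bibitem{Nie} J.~Nienhaus, \emph{An improved four-periodicity theorem and a
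conjecture of Hopf with symmetry}, arXiv:2211.13151.

\bibitem{SW} E.~H.~Spanier and J.~H.~C.~Whitehead, \emph{On fibre spaces in
which the fibre is contractible}, Comment. Math. Helv. \textbf{29} (1955),
1--8.

\bibitem{Wil} B.~Wilking, \emph{Torus actions on manifolds of positive
sectional curvature}, Acta Math. \textbf{191} (2003), 259--297.

\end{thebibliography}

\end{document}
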